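\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Omegabar}{\overline{\Omega}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\pt}{\vskip 5pt \noindent$\bullet$ \ }

\newtheorem{theo}{{\sc Theorem}}[section]
\newtheorem{lem}[theo]{{\sc Lemma}}
\newtheorem{defn}[theo]{{\sc Definition}}
\numberwithin{equation}{section}

\title[Boundary quantum ergodicity from Bessel's inequality]
{Boundary quantum ergodicity from Bessel's inequality and Green's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Omega\subset\R^n$ be a bounded piecewise smooth domain with ergodic
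billiard map. Hassell and Zelditch proved that the boundary values of its
Dirichlet, Neumann, Robin and $\Psi^1$-Robin eigenfunctions are quantum ergodic.
We give a short proof, which treats these boundary conditions together and makes
no distinction between convex and nonconvex domains.

We average over an arbitrary subfamily of the eigenfunctions. Bessel's inequality
shows that the resulting measure on $T^*\pa\Omega$ has a density with respect to
the expected limit. Green's formula shows that the density is invariant under the
billiard map, and determines its value. The proof uses neither interior quantum
ergodicity, nor an Egorov theorem, nor a local Weyl law.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This article gives a short proof of the theorem of Hassell and Zelditch
\cite{HZ} on the boundary values $f_j$ of an orthonormal basis of eigenfunctions
$$
-\Delta u_j=\lambda_j^2u_j \ \text{ in }\Omega,\qquad Bu_j=0\ \text{ on }Y=\pa\Omega,
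$$
of a piecewise smooth domain $\Omega\subset\R^n$, $n\ge2$. The theorem says that
if the billiard map $\beta$ is ergodic, then almost all of the $f_j$ become
equidistributed in the ball bundle $B^*Y$, according to a measure that depends on
the boundary condition $B$.

The first result of this kind is due to G\'erard and Leichtnam \cite{GL}, for the
Dirichlet problem on convex $C^{1,1}$ domains. The proof in \cite{HZ} analyses the
double layer potential as a Fourier integral operator, proves an Egorov theorem
for it, and derives a boundary local Weyl law from heat kernel asymptotics. The
simplest earlier proof that we know is Burq's \cite{Burq}, which also allows
Riemannian metrics. It transfers equidistribution from the interior to the
boundary by a commutator identity; see \cite{CTZ} for the same method on interior
hypersurfaces. That proof has two substantial inputs. One is the interior theorem
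of Zelditch and Zworski \cite{ZZ}, which itself needs a local Weyl law and an
Egorov theorem for the reflected flow. The other is the heat kernel analysis of
\cite{HZ}, which, outside the Dirichlet case, is needed at the glancing set and
the corners. The proof below needs neither input.

Let $\nu$ be the inward unit normal and put $h_j=\lambda_j^{-1}$. Write $d\sigma$
for symplectic measure on $T^*Y$, and $\gamma=(1-|\eta|^2)^{1/2}$ on
$B^*Y=\{(y,\eta):|\eta|<1\}$. The boundary values $f_j$, and the measures $\mu_B$
on $B^*Y$, are as follows. Here $\kappa$ is a smooth real function, and $K$ is a
self-adjoint first order pseudodifferential operator with principal symbol
$k\ge0$.

\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|c|c|c|}\hline
 & condition on $Y$ & $f_j$ & $d\mu_B$\\ \hline
Dirichlet & $u=0$ & $h_j\pa_\nu u_j|_Y$ & $\gamma\,d\sigma$\\ \hline
Neumann & $\pa_\nu u=0$ & $u_j|_Y$ & $\gamma^{-1}d\sigma$\\ \hline
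Robin & $\pa_\nu u=\kappa u$ & $u_j|_Y$ & $\gamma^{-1}d\sigma$\\ \hline
$\Psi^1$-Robin & $\pa_\nu u=Ku$ & $u_j|_Y$ & $\gamma(\gamma^2+k^2)^{-1}d\sigma$\\ \hline
\end{tabular}
\end{center}

\smallskip\noindent
An \emph{observable} is a semiclassical pseudodifferential operator $A_h$ on $Y$
of order zero in $h$; precise definitions are in Section~\ref{domains}. If $a$ is
its principal symbol, set
$$
\omega_B(A)=\frac4V\int_{B^*Y}a\,d\mu_B,\qquad V=\vol(S^{n-1})\vol(\Omega).
$$

\begin{theo}[{\cite[Theorem 1.1]{HZ}}]\label{main}
Let $\Omega\subset\R^n$ be a bounded piecewise smooth domain with ergodic billiard
map, and let $B$ be any of the four boundary conditions. There is a set $S$ of
positive integers, of density one, such that for every observable $A_h$,
$$
\lim_{j\to\infty,\ j\in S}\langle A_{h_j}f_j,f_j\rangle_{L^2(Y)}=\omega_B(A).
$$
\end{theo}

\pt The identity is an observable, so the theorem includes the convergence of
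$\|f_j\|_{L^2(Y)}$. The factor $\lambda_j^{-2}$ in the Dirichlet statement of
\cite{HZ} has been absorbed into $f_j$.

\pt The analytic results that we quote are the basic semiclassical calculus
\cite{Zw} and two textbook regularity theorems for elliptic equations, stated in
the appendix.

\vskip 5pt

We now describe the proof. Choose arbitrary weights $0\le c_j\le1$, and for a
sequence $(x_j)$ put
\begin{equation}\label{mean}
\E_\lambda[x_j]=\lambda^{-n}\sum_{\lambda_j\le\lambda}c_jx_j .
\end{equation}
Along a subsequence $\lambda\to\infty$, the numbers $\E_\lambda[1]$ tend to a limit
$c$, and the averaged matrix elements of the $f_j$ and of the $u_j$ converge to
measures $M$ on $T^*Y^o$ and $\mu$ on $\Omega\times S^{n-1}$. Here
$Y^o=Y\setminus\Sigma$ is the smooth part of the boundary. As the weights are
arbitrary, the main point is to prove $M=c\,(4/V)\mu_B$. We need three lemmas,
none of which involves ergodicity.

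\begin{lem}\label{AC}
We have $M=g\,(4/V)\mu_B$, where $g\ge0$ is a function on $B^*Y^o$ that is bounded
over each compact subset of $Y^o$.
\end{lem}

This one statement excludes mass from the elliptic region, from the glancing set,
and from the null set on which $\beta$ is undefined. To prove it we pair $u_j$ with
exponentially decaying approximate solutions at a nonreal energy, and apply
Bessel's inequality.

For $(y,\eta)\in B^*Y^o$ let $\xi_\pm=\eta\pm\gamma\nu$ be the two unit vectors with
tangential part $\eta$.

\begin{lem}\label{flux}
If $a\in C^\infty(\R^n\times S^{n-1})$ vanishes near $\Sigma\times S^{n-1}$, then
\begin{equation}\label{flux-eq}
\int\xi\cdot\nabla_xa\,d\mu
=\frac1V\int_{B^*Y^o}\big(a(y,\xi_-)-a(y,\xi_+)\big)\,g\,d\sigma .
\end{equation}
\end{lem}

Taking $a$ constant along chords gives $g\circ\beta=g$, so $g$ is constant by
ergodicity. Taking $a=x\cdot\xi$, suitably cut off, gives $g=c$. It then remains to
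check that no mass is lost at the singular set.

\begin{lem}\label{corner}
For each $\delta>0$ there is a compact set $L\subset Y^o$ such that
$$
\limsup_{\lambda\to\infty}\ \lambda^{-n}\sum_{\lambda_j\le\lambda}
\|f_j\|^2_{L^2(Y\setminus L)}\le\delta .
$$
\end{lem}

Several of the ingredients are borrowed. Lemma~\ref{flux} is an averaged form of
the identity of \cite{GL,Burq}, and the multiplier $x\cdot\xi$ is Rellich's
\cite{Re}. Deducing quantum ergodicity from the uniqueness of an invariant density
is a familiar idea; compare the convexity argument of \cite{Z} and the study of
subfamilies in \cite{Ga,Ri}. Hilbert--Schmidt bounds on spectral sums are also
standard in the subject (see for example \cite{DZ}), and boundary values in a
spectral window were estimated by other means in \cite{BH,BHT}. In the Dirichlet
case of Lemma~\ref{corner} we localize a Rellich estimate, as in \cite{Burq}, and
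prove it by translations, as in \cite{Sa}. Our contribution is the direct proof of
Lemma~\ref{AC}, and the observation that this upper bound, combined with
\eqref{flux-eq}, can replace both the interior theorem and the local Weyl law.

Section~\ref{domains} fixes the setting, and Section~\ref{measures} constructs $M$
and $\mu$. The three lemmas are proved in Sections~\ref{sec-AC}--\ref{sec-corner},
and the theorem in Section~\ref{proof}. The appendix proves a pointwise bound on
the spectral function that is used throughout.

\section{Piecewise smooth domains}\label{domains}

The following class contains the domains of \cite[Definition 3.1]{HZ}.

\begin{defn}
A bounded domain $\Omega\subset\R^n$ is piecewise smooth if $Y$ is locally a
Lipschitz graph, with $\Omega$ on one side, and $Y$ is a smooth hypersurface
outside a closed set $\Sigma\subset Y$ of $(n-1)$-dimensional measure zero.
\end{defn}

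There are functions $\psi_m\in C_c^\infty(\R^n)$, with supports shrinking to
$\Sigma$, such that
\begin{equation}\label{psi}
0\le\psi_m\le1,\qquad \psi_m=1\text{ near }\Sigma,\qquad
\int_{\R^n}(\psi_m+|\nabla\psi_m|)\,dx\to0 .
\end{equation}
Indeed, cover $\Sigma$ by finitely many open balls $B(x_i,r_i)$, centred on
$\Sigma$, with $\sum r_i^{n-1}<1/m$. Then take
$\psi_m=1-\prod_i(1-\theta(|x-x_i|/r_i))$. Here and below $\theta$ is a fixed
function in $C_c^\infty(-2,2)$ with $0\le\theta\le1$ and $\theta=1$ on $[-1,1]$.

For $q=(y,\eta)\in B^*Y^o$, follow the ray from $y$ in the direction $\xi_+(q)$ to
its first return $y'\in Y$. Let $\mathcal R$ be the open set of $q$ for which
$y'\in Y^o$ and the ray is transversal there. For $q\in\mathcal R$, the billiard
map sends $q$ to the point $\beta(q)\in B^*_{y'}Y^o$ with
$\xi_-(\beta(q))=\xi_+(q)$. The set $\mathcal R$ has full measure, and $\beta$ is
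injective and preserves $d\sigma$ \cite{CFS}. Ergodicity refers to this measure.

We write the last three boundary conditions as $\pa_\nu u=(\kappa+K)u$, and say that
they are of \emph{Robin type}. As in \cite{HZ}, $\kappa$ is the restriction of a
smooth function on $\R^n$, and $K$ is classical, with kernel supported in a
compact subset of $Y^o\times Y^o$. The self-adjoint realization $\Delta_B$ of
$-\Delta$ is given by the form $\|\nabla u\|^2+\langle(\kappa+K)u,u\rangle_Y$ on
$H^1(\Omega)$, or by $\|\nabla u\|^2$ on $H^1_0(\Omega)$ in the Dirichlet case. We
discard the finitely many eigenvalues below $1$.

A family $A_h$ is an observable if it satisfies two conditions. First, for each
$\chi\in C_c^\infty(Y^o)$, the operator $\chi A_h\chi$ is semiclassical
pseudodifferential, with symbol in one of the usual classes $S^m$ and with
principal symbol independent of $h$. Second, for some such $\chi_0$, the operator
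$A_h-\chi_0A_h\chi_0$ is bounded on $L^2(Y)$ uniformly in $h$. This allows the
identity, residual operators, and differential or pseudodifferential operators of
any order in $\eta$ that are supported away from $\Sigma$.

The symbol $k$ need not be smooth at $\eta=0$, so we put
$k_\eps=(1-\theta(|\eta|/\eps))k$ for $0<\eps<1$. For each integer $s\ge0$, in
semiclassical Sobolev norms,
\begin{equation}\label{K}
\|hK-\Op_h(k_\eps)\|_{H^{s+1}_h\to H^s_h}\le C_s\eps+o(1)\qquad(h\to0).
\end{equation}
To see this, work in a chart. Where $|\eta|$ is at least a multiple of $\eps$, the
semiclassical symbol of $hK$ is $k$ modulo $hS^0$, and $k-k_\eps=O(\eps)$. On the
remaining frequencies $hK$ has norm $O(\eps+h)$, because $K$ is bounded from
$H^{s+1}$ to $H^s$.

\section{Averaged semiclassical measures}\label{measures}

Write $D=-i\pa$. The next estimate is proved in the appendix.

\begin{lem}\label{spectral}
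The $u_j$ are smooth on $\Omegabar\setminus\Sigma$. For each compact
$L\subset\Omegabar\setminus\Sigma$ and each $\alpha$,
$$
\sum_{\lambda_j\le\lambda}|(h_jD)^\alpha u_j(x)|^2\le C_{\alpha,L}\,\lambda^n,
\qquad x\in L,\ \lambda\ge1 .
$$
For $\alpha=0$ the constant is independent of $L$.
\end{lem}

Integrating over $\Omega$, we see that the counting function satisfies
$N(\lambda)\le C\lambda^n$. The minimax principle, applied to functions supported
in a cube inside $\Omega$, gives $N(\lambda)\ge C^{-1}\lambda^n$ for large
$\lambda$. Note also that if $x_j\ge0$ has bounded means \eqref{mean} and
$\delta_j\to0$, then $\E_\lambda[\delta_jx_j]\to0$. By Lemma~\ref{spectral}, the
$O(h)$ remainders of the semiclassical calculus therefore disappear in the mean.

Consequently the usual construction of defect measures \cite[Section 5.1]{Zw},
by the sharp G\aa rding inequality and a diagonal argument, applies to means. Any
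sequence $\lambda\to\infty$ has a subsequence along which $\E_\lambda[1]\to c$ and
\begin{equation}\label{M}
\E_\lambda\big[\langle\Op_{h_j}(a)f_j,f_j\rangle\big]\to\int a\,dM,\qquad
\E_\lambda\big[\langle\Op_{h_j}(\tilde a)u_j,u_j\rangle\big]\to\int\tilde a\,d\mu
\end{equation}
for all $a\in C_c^\infty(T^*Y^o)$ and $\tilde a\in C_c^\infty(T^*\Omega)$. Here $M$
and $\mu$ are positive measures, and the eigenvalue equation forces $\mu$ to be
supported in $\{|\xi|=1\}$. We fix such a subsequence.

Lemma~\ref{spectral} controls derivatives of every order, so frequencies larger
than $R$ contribute $O(1/R)$ to these means. Hence \eqref{M} extends to symbols in
any $S^m$ that are compactly supported in the base. By the same lemma, a thin layer
along $Y$ contributes at most a constant times its volume. Hence, for
$\phi\in C_c^\infty(\R^n\setminus\Sigma)$,
\begin{equation}\label{interior}
\E_\lambda\Big[\int_\Omega\phi\,(h_jD)^\alpha u_j\,
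\overline{(h_jD)^{\alpha'}u_j}\,dx\Big]\to\int\phi(x)\,\xi^{\alpha+\alpha'}d\mu .
\end{equation}
Finally, the uniform bound for $\alpha=0$ and the normalization $\|u_j\|=1$ give
\begin{equation}\label{mass}
\mu(U\times S^{n-1})\le C\vol(U)\ \text{ for open }U\subset\Omega,\qquad
\mu(\Omega\times S^{n-1})=c .
\end{equation}

\section{Absolute continuity}\label{sec-AC}

In this section we prove Lemma~\ref{AC}. Work over a small coordinate patch of
$Y^o$, with normal coordinates $(y,t)$, where $0\le t<2t_0$ is the distance to $Y$.
Use the quantization $\Op_h(b)=b(y,hD_y)\chi$, where $\chi$ is a cutoff equal to $1$
near the patch. It suffices to show that, for $b\in C_c^\infty(T^*Y^o)$ supported
over the patch,
\begin{equation}\label{dom}
\int|b|^2\,dM\le C_0\int|b|^2\,d\mu_B .
\end{equation}
Constants called $C_0$ depend only on the patch. Constants called $C$ may depend
on $b$, but not on $\eps$ or $h$.

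Fix $0<\eps<1$. Put $z=1+i\eps$ and $\rho=(|\eta|^2-z)^{1/2}$, with $\Re\rho>0$.
Let $m_\eps=\rho+k_\eps$ for conditions of Robin type, and $m_\eps=1$ for the
Dirichlet condition. Since $k_\eps\ge0$,
\begin{equation}\label{rho}
|\rho+k_\eps|\ge|\rho|\ge\eps^{1/2},\qquad 2\Re\rho\,|\Im\rho|=\eps .
\end{equation}
Put $b_\eps=b/m_\eps$, and define $J_h:L^2(Y)\to L^2(\Omega)$ by
$$
(J_h\varphi)(y,t)=\theta(t/t_0)\,\Op_h\big(b_\eps e^{-t\rho/h}\big)\varphi(y).
$$
By Plancherel's theorem and \eqref{rho}, its Hilbert--Schmidt norm satisfies
\begin{equation}\label{HS}
\|J_h\|_{HS}^2\le C_0h^{2-n}\int\frac{|b_\eps|^2}{2\Re\rho}\,d\sigma
=\frac{C_0h^{2-n}}{\eps}\int|b|^2d_\eps\,d\sigma,\qquad
d_\eps=\frac{|\Im\rho|}{|m_\eps|^2}.
\end{equation}
Moreover
\begin{equation}\label{approx}
\|(-h^2\Delta-z)J_h\|_{L^2(Y)\to L^2(\Omega)}=O_\eps(h^{3/2}).
\end{equation}
Indeed, at height $t$ the leading symbol of $(-h^2\Delta-z)J_h$ contains the factor
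$-\rho^2+|\eta|^2_t-z=O(t)$, where $|\cdot|_t$ is the norm at that height. Every
other term carries a factor $h$. Since $\Re\rho$ is bounded below on $\supp b$, the
operator at height $t$ has norm $O_\eps(he^{-\delta t/h})$ for some
$\delta=\delta(\eps)>0$. Squaring and integrating in $t$ gives \eqref{approx}.

Let $I_h=\{j:1\le h\lambda_j<1+\eps\}$. For $j\in I_h$ and $w=J_h\varphi$, Green's
formula reads
\begin{multline}\label{green}
\langle(-h^2\Delta-z)w,u_j\rangle_\Omega+(z-h^2\lambda_j^2)\langle w,u_j\rangle_\Omega\\
=h\big(\langle h\pa_\nu w,u_j\rangle_Y-\langle w,h\pa_\nu u_j\rangle_Y\big).
\end{multline}
On $Y$ we have $w=\Op_h(b_\eps)\varphi$ and $h\pa_\nu w=-\Op_h(\rho b_\eps)\varphi$.
So the right side of \eqref{green} is $-h\langle T\varphi,f_j\rangle$, where
$$
T=\begin{cases}
\Op_h(\rho b_\eps)+h(\kappa+K)\Op_h(b_\eps)&\text{(Robin type)},\\
h\lambda_j\Op_h(b)&\text{(Dirichlet)}.
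\end{cases}
$$
In the first case $(\rho+k_\eps)b_\eps=b$ and $|b_\eps|\le C\eps^{-1/2}$, so \eqref{K}
gives $\|T-\Op_h(b)\|\le C\eps^{1/2}+o(1)$. In the second case this bound is
obvious. We may also replace $\Op_h(b)$ by $\Op_{h_j}(b)$ at a cost of $C\eps$,
because this only dilates $\eta$ by a factor $1+O(\eps)$.

Now $|z-h^2\lambda_j^2|\le4\eps$. Divide \eqref{green} by $h$, use \eqref{approx},
and take the supremum over $\|\varphi\|=1$. For a fixed compact set $L\subset Y^o$
we obtain
\begin{equation}\label{key}
\|\Op_{h_j}(b)^*f_j\|\le\frac{4\eps}h\|J_h^*u_j\|
+\big(C\eps^{1/2}+o(1)\big)\|f_j\|_{L^2(L)}+O_\eps(h^{1/2}).
\end{equation}
The $u_j$ are orthonormal, so Bessel's inequality and \eqref{HS} give
$$
\sum_{j\in I_h}\frac{\eps^2}{h^2}\|J_h^*u_j\|^2\le\frac{\eps^2}{h^2}\|J_h\|_{HS}^2
\le C_0\,\eps h^{-n}\int|b|^2d_\eps\,d\sigma .
$$
Let $h$ run through the numbers $(1+\eps)^{-l}\ge\lambda^{-1}$, $l=0,1,\dots$. The
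corresponding sets $I_h$ are disjoint and cover $\{j:\lambda_j\le\lambda\}$, and the
sum of the numbers $\eps h^{-n}$ is at most $2\lambda^n$. Square \eqref{key} and take
the mean, using Lemma~\ref{spectral} for the last two terms. As $\lambda\to\infty$
we find
$$
\int|b|^2\,dM\le C_0\int|b|^2d_\eps\,d\sigma+C\eps .
$$

Finally let $\eps\to0$. For $|\eta|<1$ we have $\rho\to-i\gamma$, and for $|\eta|>1$
the limit of $\rho$ is real and positive. Therefore $d_\eps$ tends to
$d\mu_B/d\sigma$ inside the unit ball, and to $0$ outside its closure. By
\eqref{rho}, $d_\eps\le C\,\big|1-|\eta|^2\big|^{-1/2}$ on $\supp b$, and this
function is locally integrable. Dominated convergence gives \eqref{dom}. \qed

\section{The flux identity}\label{sec-flux}

In this section we prove Lemma~\ref{flux}. Both sides of \eqref{flux-eq} are
continuous in the $C^1$ norm of $a$, as long as $a$ is supported over a fixed
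compact subset of $\R^n\setminus\Sigma$. By the Weierstrass theorem we may
therefore take $a=\phi(x)p(\xi)$, with $\phi\in C_c^\infty(\R^n\setminus\Sigma)$ and
$p$ a polynomial.

We omit the index $j$. The function $v=p(hD)u$ solves the same Helmholtz equation
as $u$, so the vector field $\bar u\,hDv+v\,\overline{hDu}$ is divergence free.
Thus
\begin{equation}\label{div}
\int_\Omega\nabla\phi\cdot\big(\bar u\,hDv+v\,\overline{hDu}\big)\,dx
=-\int_Y\phi\,\big(\bar u\,hD_\nu v+v\,\overline{hD_\nu u}\big)\,dy .
\end{equation}
By \eqref{interior}, the mean of the left side tends to
$2\int\xi\cdot\nabla_xa\,d\mu$.

For the right side, regard $\gamma^2=1-|\eta|^2$ as a polynomial, and write
$$
p(\eta+\tau\nu)\equiv p_0(y,\eta)+\tau p_1(y,\eta)\pmod{\tau^2-\gamma^2}.
$$
In normal coordinates, the Helmholtz equation says that $(hD_t)^2u$ equals
$(1-|hD_y|_t^2)u$ up to a term with an extra factor $h$. Using this repeatedly to
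remove normal derivatives, we obtain on $Y^o$
\begin{align*}
v&=\Op_h(p_0)u+\Op_h(p_1)hD_\nu u+O(h),\\
hD_\nu v&=\Op_h(\gamma^2p_1)u+\Op_h(p_0)hD_\nu u+O(h).
\end{align*}
The operators here are tangential differential operators. Each remainder is $h$
times a combination of semiclassical derivatives of $u$, and is negligible in the
mean.

By the boundary condition, $u|_Y$ and $hD_\nu u|_Y$ are obtained from $f$ by
operators with symbols $k_0$ and $-ik_1$. Here $(k_0,k_1)=(0,1)$ in the Dirichlet
case, and $(k_0,k_1)=(1,k)$ for Robin type. In the latter case we apply \eqref{M}
with $\Op_h(k_\eps)$ in place of $hK$ and then let $\eps\to0$, which \eqref{K}
permits. The mean of the right side of \eqref{div} therefore tends to the integral,
against $-\phi\,dM$, of
$$
k_0(\gamma^2p_1k_0-ip_0k_1)+ik_1(p_0k_0-ip_1k_1)=p_1(\gamma^2k_0^2+k_1^2).
$$
By Lemma~\ref{AC} and the table in the introduction,
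$(\gamma^2k_0^2+k_1^2)\,dM=(4/V)\,g\gamma\,d\sigma$ on $B^*Y^o$, and $M$ has no other
mass. Since $2\gamma p_1=p(\xi_+)-p(\xi_-)$, we arrive at \eqref{flux-eq}. \qed

\section{The singular set}\label{sec-corner}

In this section we prove Lemma~\ref{corner}. For conditions of Robin type,
Lemma~\ref{spectral} bounds the quantity in question by $C\vol(Y\setminus L)$,
which is arbitrarily small for large $L$.

Consider the Dirichlet condition. Take a chart in which
$\Omega=\{x_n>F(x')\}$ with $F$ Lipschitz, and a real $\phi\in C_c^\infty(\R^n)$
supported in the chart. Omit the index $j$, extend $v=\phi u$ by zero, and put
$v_t(x)=v(x-te_n)$. For small $t>0$ we have $v_t\in H^1_0(\Omega)$ and
$\|\nabla v_t\|=\|\nabla v\|$. Also $v_t$ vanishes on the layer
$\Omega_t=\{0<x_n-F(x')<t\}$. Hence
$$
\int_{\Omega_t}|\nabla v|^2\le\|\nabla(v-v_t)\|^2
=2\Re\langle\nabla v,\nabla(v-v_t)\rangle
=2\Re\langle-\Delta v,v-v_t\rangle_\Omega .
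$$
Divide by $t$ and let $t\to0$. On the left use Fatou's lemma and the smoothness of
$u$ up to $Y^o$. On the right, $(v-v_t)/t\to\pa_nv$ in $L^2$. This gives
$$
\int_Y\phi^2|\pa_\nu u|^2\,dy\le C\Re\langle-\Delta v,\pa_nv\rangle_\Omega ,
$$
where $C$ depends only on $F$. Now
$-\Delta v=h^{-2}v-2\nabla\phi\cdot\nabla u-u\Delta\phi$, while
$\Re\langle v,\pa_nv\rangle=0$ and $\|h\nabla u\|=1$. So for any smooth
$\zeta\ge|\phi\nabla\phi|$ on $\Omegabar$,
$$
\int_Y\phi^2|f|^2\,dy\le C\int_\Omega\zeta|h\nabla u|^2\,dx+O(h)
=C\int_\Omega\zeta|u|^2\,dx+O(h),
$$
the last step being an integration by parts. Sum over $j$, apply
Lemma~\ref{spectral}, and take the infimum over $\zeta$:
$$
\limsup_{\lambda\to\infty}\ \lambda^{-n}\sum_{\lambda_j\le\lambda}
\int_Y\phi^2|f_j|^2\,dy\le C\int_\Omega|\phi\nabla\phi|\,dx .
$$
Take $\phi=\chi\psi_m$, where $\chi$ runs through finitely many chart cutoffs with
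$\sum\chi^2\ge1$ on $Y$. By \eqref{psi} the right side tends to $0$ as
$m\to\infty$. Since $\psi_m=1$ near $\Sigma$, the lemma follows. \qed

\section{Proof of the main theorem}\label{proof}

{\it Step 1: $g$ is constant.} Let $q_0\in\mathcal R$, and let $\ell$ be the length
of its chord. The chord is transversal to $Y^o$ at both ends. So for a small
$\delta>0$ and a small neighbourhood $W$ of $q_0$, the map
$$
(q,s)\mapsto\big(y+s\xi_+(q),\,\xi_+(q)\big),\qquad q=(y,\eta)\in W,\quad
-\delta<s<\ell+\delta,
$$
gives coordinates on an open subset of $\R^n\times S^{n-1}$. Moreover the segment
labelled by $q$ meets $\Omegabar$ exactly in the chord from $q$ to $\beta(q)$, and on
that chord $0\le s<\ell+\delta/2$. In these coordinates $\xi\cdot\nabla_x=\pa_s$.

Let $b\in C_c^\infty(W)$ and put $a=b(q)\vartheta(s)$, where
$\vartheta\in C_c^\infty(-\delta,\ell+\delta)$ equals $1$ on $[0,\ell+\delta/2]$. Then
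$a$ vanishes near $\Sigma\times S^{n-1}$, and $\xi\cdot\nabla_xa=0$ over $\Omega$. On
$B^*Y^o$ we have $a(y,\xi_+)=b$ and $a(y,\xi_-)=b\circ\beta^{-1}$. As $\beta$
preserves $d\sigma$, Lemma~\ref{flux} becomes
$$
\int b\,(g\circ\beta-g)\,d\sigma=0 .
$$
Thus $g\circ\beta=g$ almost everywhere, and $g$ is constant by ergodicity.

\medskip
{\it Step 2: $g=c$.} The change of variables $d\eta=\gamma\,d\xi$ on each hemisphere,
followed by the divergence theorem, turns \eqref{flux-eq} into
$$
\int\xi\cdot\nabla_xa\,d\mu=\frac gV\int_{\Omega\times S^{n-1}}\xi\cdot\nabla_xa\,dx\,d\xi .
$$
Take $a=(1-\psi_m(x))\,x\cdot\xi$, so that
$\xi\cdot\nabla_xa=1+O(\psi_m+|\nabla\psi_m|)$ over $\Omega$. By \eqref{psi} and
\eqref{mass}, as $m\to\infty$ the left side tends to $c$ and the right side to $g$.
Hence $M=c\,(4/V)\mu_B$.

\medskip
{\it Step 3: Conclusion.} Let $A_h$ be an observable, and put
$x_j=\langle A_{h_j}f_j,f_j\rangle-\omega_B(A)$. If $A_h$ is supported away from
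$\Sigma$, Step 2 says that $\E_\lambda[x_j]\to0$ along our subsequence. In general,
let $\chi\in C_c^\infty(Y^o)$ satisfy $0\le\chi\le1$ and $\chi=1$ on $\supp\chi_0$.
Then
\begin{equation}\label{cut}
|\langle(A_{h_j}-\chi A_{h_j}\chi)f_j,f_j\rangle|\le C\|(1-\chi)f_j\|\,\|f_j\|,
\end{equation}
with $C$ independent of $\chi$. As $\chi$ increases to $1$, the limiting mean of the
right side tends to zero, by Cauchy--Schwarz and Lemmas~\ref{corner}
and~\ref{spectral}. Also $\omega_B(\chi A\chi)\to\omega_B(A)$. So
$\E_\lambda[x_j]\to0$ along the subsequence in this case too.

Every sequence $\lambda\to\infty$ has such a subsequence. Hence
$\E_\lambda[x_j]\to0$ as $\lambda\to\infty$, \emph{for every choice of the weights}.
Let $c_j$ be, in turn, the indicator functions of the four sets $\{\pm\Re x_j>0\}$
and $\{\pm\Im x_j>0\}$. Since $N(\lambda)$ is comparable to $\lambda^n$, we obtain
$$
\frac1{N(\lambda)}\sum_{\lambda_j\le\lambda}
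\big|\langle A_{h_j}f_j,f_j\rangle-\omega_B(A)\big|\to0 .
$$
It follows that $x_j\to0$ along a set of density one.

By the usual diagonal argument, a single set $S$ serves for any countable family
of observables. Take the family consisting of the identity, the operators
$\chi_l(1-h^2\Delta_Y)^l\chi_l$ with $\chi_l=1$ on compact sets exhausting $Y^o$, and
the quantizations of a countable dense subset of $C_c^\infty(T^*Y^o)$. Along $S$ the
$f_j$ are then locally bounded in every semiclassical Sobolev space, so the limit
holds for all observables supported away from $\Sigma$. As it also holds for the
identity, $\|(1-\chi)f_j\|^2\to\omega_B((1-\chi)^2)$ along $S$. Now \eqref{cut}
extends the limit to all observables. This proves Theorem~\ref{main}. \qed

\section{Appendix. The spectral function}

We prove Lemma~\ref{spectral}, using the following two standard facts.

\pt {\it Elliptic regularity.} If $u$ is in the domain of $\Delta_B$ and
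$\Delta u\in H^s_{\rm loc}(\Omegabar\setminus\Sigma)$ for an integer $s\ge0$, then
$u\in H^{s+2}_{\rm loc}(\Omegabar\setminus\Sigma)$. This is local regularity for an
elliptic boundary problem at a smooth boundary \cite[Section 20.1]{Ho}. For Robin
type, the ellipticity condition is that $|\eta|+k$, the principal symbol of the
Dirichlet-to-Neumann operator plus $K$, is nonzero for $\eta\ne0$. It holds
because $k\ge0$.

\pt {\it Local boundedness} \cite[Theorem 8.17]{GT}. Let $w\in H^1$ solve
$\operatorname{div}(\mathbf a\nabla w+\mathbf bw)+\mathbf c\cdot\nabla w=0$ weakly in
a ball $B_r\subset\R^d$ with $r\le1$. Suppose that the coefficients are real,
measurable and bounded, and that $\mathbf a$ is uniformly elliptic. Then
$\sup_{B_{r/2}}|w|^2\le Cr^{-d}\int_{B_r}|w|^2$, where $C$ depends only on $d$ and
these bounds.

\vskip 5pt

Following the classical argument of \cite[Section 17.5]{Ho}, we show that every
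sum $u=\sum_{\lambda_j\le\lambda}a_ju_j$ satisfies
\begin{equation}\label{bern}
|\pa^\alpha u(x)|\le C\lambda^{|\alpha|+n/2}\|u\|_{L^2(\Omega)},
\end{equation}
with the uniformity stated in the lemma. The choice
$a_j=\overline{\pa^\alpha u_j(x)}$ then gives
$\sum_{\lambda_j\le\lambda}|\pa^\alpha u_j(x)|^2\le C\lambda^{n+2|\alpha|}$, and the
lemma follows by summing over dyadic ranges of $\lambda_j$.

Let $\chi\in C_c^\infty(\R^n\setminus\Sigma)$ equal $1$ near $L$. By elliptic
regularity the domain of $\Delta_B^m$ lies in
$H^{2m}_{\rm loc}(\Omegabar\setminus\Sigma)$. The closed graph theorem then gives
$\|\chi u\|_{H^{2m}(\Omega)}\le C\lambda^{2m}\|u\|$. For $2m>|\alpha|+n/2$, the
Sobolev inequality at scale $\lambda^{-1}$ reads
$$
\sup|\pa^\alpha(\chi u)|\le C\lambda^{|\alpha|+n/2}
\big(\|\chi u\|+\lambda^{-2m}\|\chi u\|_{H^{2m}(\Omega)}\big).
$$
This proves \eqref{bern} on $L$.

It remains to treat $\alpha=0$ in a fixed neighbourhood of $\Sigma$, which we take so
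small that the kernel of $K$ plays no role there. As in \cite{JL}, form the
harmonic function
$$
w(x,s)=\sum_{\lambda_j\le\lambda}a_ju_j(x)\cosh(\lambda_js)\quad\text{on }\Omega\times\R .
$$
Near $\Sigma\times\R$ it satisfies $w=0$ or $\pa_\nu w=\kappa w$ on the boundary, in the
weak sense. Flatten the boundary by $x_n\mapsto x_n-F(x')$; the coefficients of the
equation become bounded and uniformly elliptic. For a test function $\varphi$, the
Robin term in the weak formulation has the form
$$
\int_{x_n=0}\tilde\kappa(x')\,w\varphi=-\int_{x_n>0}\tilde\kappa(x')\,\pa_n(w\varphi)
$$
with $\tilde\kappa$ bounded, so it amounts to bounded first order coefficients.
Reflect $w$ across $x_n=0$, oddly in the Dirichlet case and evenly otherwise. Local
boundedness now applies to the real and imaginary parts of $w$, on balls in
$\R^{n+1}$ of radius comparable to $\lambda^{-1}$. It yields
$$
|u(x)|^2=|w(x,0)|^2\le C\lambda^{n+1}\int_{|s|<1/\lambda}\int_\Omega|w|^2
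\le C\lambda^n\|u\|^2 ,
$$
which completes the proof of \eqref{bern}. \qed

\end{document}
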